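\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\HH{{\mathbb H}}
\def\O{{\mathcal O}}
\def\P{{\mathcal P}}
\def\D{{\mathcal D}}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title{Infinitely many commensurability classes of integral sphere packings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A sphere packing is integral if, from some perspective, every sphere has integer curvature. Kontorovich and Nakamura proved that the crystallographic packings with the stronger property of being superintegral fall into finitely many commensurability classes. We show that this is false for integral packings in every dimension from two to nine. In the plane, it is false even for the packings that come from polyhedra: the number of commensurability classes of integral polyhedra grows exponentially with the number of vertices. The planar examples are chains of hexagonal pyramids joined with twists. The others are built by stacking copies of a root lattice along a screw motion.
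\end{abstract}

\maketitle

\section*{Introduction}
The curvatures in an Apollonian circle packing can all be integers, and one would like to know which other packings share this property. Kontorovich and Nakamura \cite{KN19} study this classification problem for {\it crystallographic} packings, those that arise from reflection groups. Any one example usually breeds infinitely many more by doubling, so the natural objects to count are commensurability classes. They prove that there are only finitely many classes of {\it superintegral} packings, meaning those that remain integral after one reflects repeatedly in the spheres themselves. (The definitions are in Section \ref{sPack}.) The reason is that a superintegral packing comes from an arithmetic reflection group.

That argument does not apply to packings that are only integral. Such packings exist, the one attached to the hexagonal pyramid being an example \cite{KN19}, and they are studied further by Bogachev, Kolpakov and Kontorovich \cite{BKK24}, who call them {\it properly integral}. This leaves open whether superintegrality is needed for finiteness, or only for its proof. To our knowledge, the answer has not been known in any dimension $n\geq 2$.

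We show that it is needed. For each $n$ with $2\leq n\leq 9$, there are infinitely many commensurability classes of integral crystallographic packings of $\R^n$ (Theorems \ref{tPoly}, \ref{tLow} and \ref{tNine}).

The planar case includes the packings attached to convex polyhedra, whose arithmetic is studied in \cite{KN19} and more recently in \cite{ADFKW26}. Here we can say more. For some constant $c>0$, the integral polyhedra with $5k+7$ vertices fall into at least $c\,3^k/(k+1)$ commensurability classes. The number of all polyhedra with a given number of vertices is itself only exponential \cite{Tut63}, so apart from the base, this rate of growth is best possible.

Several of our tools have a history. Reflection groups that are not arithmetic have been built by gluing Coxeter polyhedra of different kinds \cite{Vin15}, and infinitely many commensurability classes are obtained by gluing in \cite{BDR24, GMZZ26}. Integrality does not allow us to mix unrelated pieces, since all the mirrors of an integral packing must preserve a single lattice. We instead work inside one arithmetic group and cut along rational planes whose reflections are not integral. Cuts of that sort were used for manifolds by Agol \cite{Ago06} and by Belolipetsky and Thomson \cite{BT11}. They give quasi-arithmetic groups, and Dotti and Kolpakov \cite{DK22} found infinitely many maximal reflection groups of that type in the hyperbolic plane. Our twists are along ideal triangles, like Adams's along thrice-punctured spheres \cite{Ada85}. The strips of Sections \ref{sLow} and \ref{sNine}, which lie over a root lattice, are of the kind that Baragar \cite{Bar20} uses to describe Apollonian packings, except that ours hold many layers of mirrors, each shifted from the last. Separating commensurability classes by examining long chains of pieces is an idea of Raimbault \cite{Rai13}.

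Section \ref{sBack} contains the background. In Section \ref{sCount} we bound the number of copies of a fixed reflection group in a lattice by the covolume of the lattice, which is how we tell our packings apart. The polyhedra are in Section \ref{sPoly}; dimensions three through eight are in Section \ref{sLow}; and dimension nine, which needs some extra mirrors, is in Section \ref{sNine}.

\section{Background}\label{sBack}

\subsection{Balls in Lorentz space}
Let $n\geq 2$, and equip $V=\R^n\oplus\R^2$ with the product
\[
(x,a,b)\cdot(x',a',b')=x\cdot x'-ab'-a'b,
\]
which has signature $(n+1,1)$. A point $x\in\R^n$ is represented by the null vector $(x,1,|x|^2/2)$, and the point at infinity by $E=(0,0,1)$. The ball with center $c$ and radius $\rho$ is represented by
\[
u(c,\rho)=\left(c,\,1,\,\tfrac12(|c|^2-\rho^2)\right),
\]
its exterior by $-u(c,\rho)$, and the half space $\alpha\cdot x\geq k$ by $(\alpha,0,k)$. We refer to all three as (closed) {\it balls}. Positive multiples of a vector represent the same ball. We have
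\begin{equation}\label{eProd}
u(c,\rho)\cdot u(c',\rho')=\tfrac12\left(\rho^2+\rho'^2-|c-c'|^2\right).
\end{equation}
In particular, two balls have orthogonal boundaries exactly when their product is zero. The signed curvature of a ball $v$ is $-v\cdot E/\sqrt{v\cdot v}$.

We think of $\R^n$ as the boundary of the upper half space model of $\HH^{n+1}$. The isometry group $G$ of $\HH^{n+1}$ is the group of M\"obius transformations of $\R^n\cup\{\infty\}$, and also the group of isometries of $V$ that preserve each half of the light cone. The boundary of a ball $v$ spans a plane in $\HH^{n+1}$, and reflection in that plane is
\[
R_v(x)=x-2\,\frac{x\cdot v}{v\cdot v}\,v.
\]

Suppose $L\subset V$ is a lattice of full rank on which the product is rational. Its stabilizer $\O_L^+$ in $G$ is an arithmetic group, so is discrete and has finite covolume. We call $v$ a {\it root} of $L$ if $R_v\in\O_L^+$. For two balls, set
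\[
\kappa(v,v')=\frac{4(v\cdot v')^2}{(v\cdot v)(v'\cdot v')}.
\]

\begin{lemma}\label{lKappa}
Let $\kappa=\kappa(v,v')$.
\begin{enumerate}
\item[(a)] If $v$ and $v'$ are roots of $L$, then $\kappa\in\Z$.
\item[(b)] If $\kappa\in\Q\setminus\Z$, then no arithmetic group contains both $R_v$ and $R_{v'}$. If in addition $\kappa<4$, then no discrete group contains both.
\end{enumerate}
\end{lemma}

\begin{proof}
The eigenvalues of $R_vR_{v'}$ are $1$ ($n$ times) and $\lambda^{\pm1}$, where $\lambda+\lambda^{-1}=\kappa-2$. Taking the trace gives (a). In (b), the number $\lambda$ is not an algebraic integer. It is also an eigenvalue of $R_vR_{v'}$ in the adjoint representation $\bigwedge^2V$, where the eigenvalues of an element of an arithmetic group are algebraic integers. If $\kappa<4$, then $R_vR_{v'}$ is a rotation, and it has infinite order because $\lambda$ is not a root of unity.
\end{proof}

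\subsection{Coxeter polyhedra}\label{sCox}
Each ball spans a half space of $\HH^{n+1}$. The polyhedron {\it cut out} by a set of balls is what is left when the interiors of these half spaces are removed. We call the balls its {\it walls}. A polyhedron with nonempty interior is a Coxeter polyhedron if any two walls satisfy $v\cdot v'\leq0$, and either $\kappa\geq4$ or $\kappa=4\cos^2(\pi/m)$ for an integer $m\geq 2$. It is then a fundamental domain for the group generated by the reflections in its walls \cite{Vin85}. By Lemma \ref{lKappa}(a), if the walls are roots of a common lattice, then only the inequality $v\cdot v'\leq0$ needs to be checked.

A polyhedron cut out by finitely many balls that cover $\R^n$ has finite volume. Indeed, its ideal boundary then lies in a finite union of spheres, so has no interior. In the Klein model, the Euclidean polyhedron with the same faces therefore has no point outside the closed unit ball.

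\subsection{Crystallographic packings}\label{sPack}
We follow \cite{KN19}. A {\it sphere packing} is an infinite set of balls with disjoint interiors whose union is dense in $\R^n\cup\{\infty\}$. It is {\it crystallographic} if its limit set is that of a geometrically finite reflection group $\Gamma$. The {\it supergroup} is generated by $\Gamma$ and the reflections in the spheres of the packing. Two packings are {\it commensurable} if their supergroups, after one is conjugated in $G$, share a subgroup of finite index. A packing is {\it integral} if all the curvatures in some M\"obius image of it are integers. It is {\it superintegral} if the same is true of its orbit under the supergroup.

We use one direction of the Structure Theorem of \cite{KN19}, which extends a construction of Maxwell \cite{Max82}.

\begin{theorem}[Kontorovich, Nakamura]\label{tStruct}
Let $Q$ be a Coxeter polyhedron of finite volume in $\HH^{n+1}$ with reflection group $W$. Let $S$ be a nonempty set of walls of $Q$ that have pairwise disjoint interiors. Suppose that if $v\in S$ and $v'$ is a wall not in $S$, then $v$ and $v'$ are orthogonal or have disjoint interiors. Let $\Gamma$ be generated by the reflections in the walls not in $S$. Then $\Gamma(S)$ is a crystallographic packing with supergroup $W$.
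\end{theorem}

\begin{lemma}\label{lInt}
In Theorem \ref{tStruct}, suppose there is a lattice $L$ with rational products and with $E\in L$, such that every wall not in $S$ is a root of $L$. Suppose too that the walls in $S$ are represented by vectors of $L\otimes\Q$ that all have the same norm $N=v\cdot v$. Then $\Gamma(S)$ is integral.
\end{lemma}

\begin{proof}
For some integer $m$, we have $S\subset\frac1mL$ and $L\cdot E\subset\frac1m\Z$. Since $\Gamma$ preserves $L$, every curvature in $\Gamma(S)$ is an integer multiple of $1/(m^2\sqrt N)$. A dilation makes them all integers.
\end{proof}

The point is that the walls in $S$ do not have to be roots of $L$.

Now let $\Pi$ be a combinatorial convex polyhedron, or equivalently a 3-connected planar graph. By the Koebe--Andreev--Thurston theorem, there is a disk for each vertex of $\Pi$ and a disk for each face, with the following properties. The vertex disks have disjoint interiors and are tangent according to the edges of $\Pi$; the face disks do the same for the dual of $\Pi$; and the four disks that belong to an edge pass through one point, where the vertex circles cross the face circles orthogonally. This configuration is unique up to M\"obius transformations, and it cuts out an ideal right-angled polyhedron in $\HH^3$. Taking $S$ to be the set of vertex disks gives the {\it polyhedral packing} of $\Pi$ \cite{KN19}. We call polyhedra integral, or commensurable, if their packings are.

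\subsection{Discrete groups}
We need two standard results. The first is Margulis's theorem \cite{Mar91}: if a discrete group $W<G$ has finite covolume and is not arithmetic, then its commensurator $C$ is discrete. Note that $C$ contains every group that shares a subgroup of finite index with $W$. The covolume of $C$ is an invariant of the commensurability class of $W$.

By a {\it translation} we mean a conjugate in $G$ of a map $x\mapsto x+t$ with $t\neq0$. The second result is Shimizu's lemma, which holds in all dimensions \cite{Her94}: if a discrete group contains $x\mapsto x+t$, then each of its elements $\gamma$ either fixes $\infty$ or has an isometric sphere of radius $r\leq|t|$. Since $|\gamma E\cdot E|=2/r^2$, every element of such a group that is close enough to the identity fixes $\infty$, and ``close enough'' depends only on $t$.

\section{Copies of a reflection group in a lattice}\label{sCount}

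Let $H<G$ be generated by reflections $R_{v_1},\dots,R_{v_s}$. We say that $H$ is {\it large} if the $v_i$ span $V$; the graph that joins $v_i$ to $v_j$ when $v_i\cdot v_j\neq0$ is connected; and $H$ contains a translation. For a subgroup $C<G$, let
\[
X_H(C)=\{g\in G: gHg^{-1}\subset C\}.
\]
The group $C$ acts on this set by left multiplication.

\begin{theorem}\label{tCount}
If $H$ is large, then there is a constant $c_H$ such that, for every discrete group $C<G$ of finite covolume, the number of $C$-orbits in $X_H(C)$ is at most $c_H\covol(C)$.
\end{theorem}

\begin{proof}
An $H$-invariant subspace of $V$ either contains $v_i$ or is perpendicular to it. Since the graph is connected, the same alternative holds for all $i$, so $H$ acts irreducibly. Let $z$ be a null vector fixed by a translation in $H$. Its $H$-orbit spans $V$, so contains a basis $z_1,\dots,z_{n+2}$. An element of $G$ that fixes the corresponding boundary points multiplies each $z_i$ by some $\lambda_i>0$. As $z_i\cdot z_j\neq0$ for $i\neq j$, we get $\lambda_i\lambda_j=1$ for $i\neq j$, so that element is the identity. Each $z_i$ is fixed by a translation in $H$. By Shimizu's lemma, there is therefore a neighborhood $\Omega$ of the identity that meets every discrete group containing $H$ only in the identity.

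Choose a neighborhood $\Omega'$ of the identity so that $R_{v_i}gR_{v_i}g^{-1}\in\Omega$ and $gv_i\neq-v_i$ for all $g\in\Omega'$ and all $i$. Suppose $g_1,g_2\in X_H(C)$ and $g=g_1^{-1}g_2\in\Omega'$. The discrete group $g_1^{-1}Cg_1$ contains both $H$ and $gHg^{-1}$, so $g$ commutes with every $R_{v_i}$. Hence $gv_i=v_i$ for all $i$, and $g_1=g_2$.

Now let $U$ be a nonempty open subset of $G$ with $UU^{-1}\subset\Omega'$. The sets $gU$ for $g\in X_H(C)$ are pairwise disjoint, and $C$ permutes them freely. Thus, the number of orbits times the Haar measure of $U$ is at most the Haar measure of $C\backslash G$, which is a constant multiple of $\covol(C)$.
\end{proof}

\section{Integral polyhedra}\label{sPoly}

\begin{theorem}\label{tPoly}
There is a constant $c>0$ such that, for every $k\geq0$, the integral polyhedra with $5k+7$ vertices fall into at least $c\,3^k/(k+1)$ commensurability classes.
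\end{theorem}

\subsection{The hexagonal pyramid}
We identify $\R^2$ with $\mathbb C$ and set $\zeta=e^{\pi i/3}$. The unit disks $e_z=u(z,1)$ for $z\in2\Z[\zeta]$ form the hexagonal packing of the plane. Let $L$ be the group generated by these vectors and $E$. It spans $V$ and lies in $2\Z[\zeta]\oplus\Z\oplus\frac12\Z$, so is a lattice. By (\ref{eProd}),
\[
e_z\cdot e_{z'}=1-\tfrac12|z-z'|^2\in\Z,\qquad e_z\cdot E=-1.
\]
Hence every $e_z$ is a root of $L$. Every Euclidean symmetry of the hexagonal packing is in $\O_L^+$ too, since it permutes the generators.

For $j=0,\dots,5$, let $c_j=\zeta^j(2+2\zeta)/3$, which is the center of the triangle with vertices $0$, $2\zeta^j$ and $2\zeta^{j+1}$. Let $u_j=u(c_j,1/\sqrt3)$ be the disk inscribed in that triangle, and let $a=-u(0,\sqrt3)$. The disks $u_0,\dots,u_5$ form a ring of tangent disks, each tangent to $a$. These seven are the vertex disks of the hexagonal pyramid, with $a$ the apex. The face disks are $e_0$ and the six disks $e_{2\zeta^j}$. Let $A$ be the ideal right-angled polyhedron cut out by these fourteen disks. Its face on $u_j$ is an ideal triangle $T_j$, bounded by $e_0$, $e_{2\zeta^j}$ and $e_{2\zeta^{j+1}}$.

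Since $u_j=(c_j,1,\frac12)$, we find
\begin{equation}\label{eVert}
3u_j=e_0+e_{2\zeta^j}+e_{2\zeta^{j+1}}-E,\qquad a=E-e_0.
\end{equation}
So every vertex disk is represented by a vector in $L$ of norm $3$. We also have $u_j\cdot E=-1$ and $u_j\cdot e_z=c_j\cdot z-|z|^2/2$. The latter is an integer, because $c_j\cdot2\zeta^j=c_j\cdot2\zeta^{j+1}=2$. As $R_{u_j}(x)=x-6(x\cdot u_j)u_j$, each $u_j$ is a root of $L$. The apex is not, since
\begin{equation}\label{eApex}
\kappa(a,e_0)=16/3.
\end{equation}

\subsection{Twisted chains}
Let $\sigma$ be the map $z\mapsto-z$ followed by $R_{u_3}$, and let $\phi$ be rotation by $2\pi/3$ about $c_3$. Both are in $\O_L^+$. The polyhedron $\sigma(A)$ is the mirror image of $A$ across $T_3$, and $\sigma$ sends $T_0$ to $T_3$. The rotation $\phi$ preserves $T_3$ and commutes with $R_{u_3}$. Set $\gamma_i=\phi^i\sigma$ for $i=0,1,2$. For a word $w=w_1\cdots w_k$ in the letters $0,1,2$, define
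\[
A_0=A,\qquad A_j=\gamma_{w_1}\cdots\gamma_{w_j}(A),\qquad Q_w=A_0\cup\cdots\cup A_k.
\]

The blocks $A_j$ and $A_{j+1}$ lie on opposite sides of a common face, which is the copy of $T_3$ in the first and of $T_0$ in the second. The disks $u_0$ and $u_3$ are disjoint, so these gluings do not interfere with each other. At each one, two right angles add to a straight angle along the three edges of the triangle. Thus $Q_w$ is again a convex, ideal, right-angled polyhedron. Its walls are those of the blocks, except that at each gluing two vertex disks are discarded, and three face disks are shared. Let $W_w$ be its reflection group.

On the tangency graphs of the vertex disks, a gluing deletes a trivalent vertex from each of two graphs and joins the loose edges in cyclic order. This operation preserves planarity and 3-connectedness. The walls of $Q_w$ are therefore the vertex and face disks of a polyhedron $\Pi_w$, which has $7(k+1)-2k=5k+7$ vertices. The supergroup of its packing is $W_w$.

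\begin{lemma}\label{lTwist}
The polyhedron $\Pi_w$ is integral, and $W_w$ is not arithmetic. If $w$ and $w'$ are different words of length $k$, then no discrete group contains both $W_w$ and $W_{w'}$.
\end{lemma}

\begin{proof}
Since each $\gamma_i$ is in $\O_L^+$, every face disk of $\Pi_w$ is a root of $L$, and by (\ref{eVert}) every vertex disk is represented by a vector in $L$ of norm $3$. So $\Pi_w$ is integral by Lemma \ref{lInt}. Both $a$ and $e_0$ are walls of $Q_w$, so $W_w$ is not arithmetic, by (\ref{eApex}) and Lemma \ref{lKappa}(b).

Suppose $w$ and $w'$ first differ in position $j+1$, where they have the letters $i$ and $i'$. Let $\delta=\gamma_{w_1}\cdots\gamma_{w_j}$. Then $\delta\gamma_i(a)=\delta R_{u_3}\phi^i(a)$ is a wall of $Q_w$, and $\delta R_{u_3}\phi^{i'}(a)$ is a wall of $Q_{w'}$. The circles $\phi^i(a)$ and $\phi^{i'}(a)$ have radius $\sqrt3$, and their centers are two vertices of a triangle of side $2$. By (\ref{eProd}), their product is $1$, so $\kappa=4/9$. Now apply Lemma \ref{lKappa}(b).
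\end{proof}

\begin{proof}[Proof of Theorem \ref{tPoly}]
Let $H$ be generated by the reflections in the seven face disks of $A$. These disks span $V$, and $e_0$ is tangent to the other six. The product of the reflections in two tangent circles is a translation, so $H$ is large. It is a subgroup of every $W_w$.

Fix a word $w^0$ of length $k$ and let $C$ be the commensurator of $W_{w^0}$. It is discrete, by Margulis's theorem, and
\[
\covol(C)\leq\vol(Q_{w^0})=(k+1)\vol(A).
\]
For each word $w$ of length $k$ with $\Pi_w$ commensurable to $\Pi_{w^0}$, choose $g_w\in G$ so that $g_wW_wg_w^{-1}\subset C$. Then $g_w\in X_H(C)$. If $Cg_w=Cg_{w'}$, then the discrete group $g_w^{-1}Cg_w$ contains both $W_w$ and $W_{w'}$, so $w=w'$ by Lemma \ref{lTwist}. By Theorem \ref{tCount}, there are at most $c_H(k+1)\vol(A)$ such words. Since this holds for every $w^0$ and there are $3^k$ words in all, the result follows.
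\end{proof}

\begin{remark}
The word $00\cdots0$ gives a chain of mirror images of $A$, so its polyhedron is commensurable with the hexagonal pyramid. What produces new classes is that the twist $\phi$ is a symmetry of the lattice $L$, yet moves the apex to a circle that crosses it at the angle $\arccos(1/3)$.
\end{remark}

\section{Packings in dimensions three through eight}\label{sLow}

\begin{theorem}\label{tLow}
For $3\leq n\leq8$, there are infinitely many commensurability classes of integral crystallographic packings of $\R^n$.
\end{theorem}

We describe the construction in enough generality to use it again in the next section.

\subsection{The strips}
Write the points of $\R^n$ as $(x,t)$, with $x\in\R^{n-1}$. Let $\Delta\subset\R^{n-1}$ be a product of Euclidean Coxeter simplices with a vertex at $0$. Let $\theta$ be a symmetry of $\Delta$ and set $\omega=\theta(0)$. We assume
\begin{equation}\label{eOmega}
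|\omega|^2<2\qquad\text{and}\qquad 2|\omega|^2\in\Q\setminus\Z.
\end{equation}
Let $h=\sqrt{4-|\omega|^2}$, so $h>\sqrt2$, and define the screw motion
\[
\tau(x,t)=(\theta(x),t+h).
\]
Let $B_0$ be the ball of radius $\sqrt2$ centered at the origin, and let $B_j=\tau^j(B_0)$. By (\ref{eProd}), $B_j$ and $B_{j+1}$ are orthogonal. We refer to the outer half spaces of the faces of $\Delta\times\R$ as the {\it sides}.

We assume too that there is an even lattice $M\subset\R^n$ with $(0,h)\in M\otimes\Q$ that is mapped onto itself by $\tau$ and by the reflections in the sides. Let $L=M\oplus\Z^2$. Translation by $m$ acts on $V$ by
\[
(y,a,b)\mapsto\left(y+am,\ a,\ b+y\cdot m+\tfrac12a|m|^2\right),
\]
so every Euclidean isometry that maps $M$ onto itself is in $\O_L^+$. Hence $\tau\in\O_L^+$ and the sides are roots of $L$. So is each $B_j$, since $B_0=(0,1,-1)$ is a vector of norm $2$ in the integral lattice $L$.

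\begin{lemma}\label{lStrip}
With these assumptions, suppose there is a finite (possibly empty) set $\D$ of Euclidean balls such that:
\begin{enumerate}
\item[(a)] each is a root of $L$, is centered in $\Delta\times\R$, is contained in the strip $0\leq t\leq h$, and is orthogonal to $B_0$ and $B_1$;
\item[(b)] the product of any two of them is not positive; and
\item[(c)] together with $B_0$ and $B_1$, they cover $\Delta\times[0,h]$.
\end{enumerate}
Then there are infinitely many commensurability classes of integral crystallographic packings of $\R^n$.
\end{lemma}

\begin{proof}
For $k\geq1$, let $Q_k$ be the polyhedron cut out by the sides; the balls $B_0,\dots,B_k$; the balls in $\tau^j(\D)$ for $0\leq j<k$; and the two {\it ends} $t\leq0$ and $t\geq kh$. These cover $\R^n$ by (c), so $Q_k$ has finite volume.

All the walls other than the ends are roots of $L$, and we claim their products are not positive. This is clear for two sides. It holds for a side and a Euclidean ball, because the ball is centered in $\Delta\times\R$. For two balls in $\tau^j(\D)\cup\{B_j,B_{j+1}\}$, it follows from (a), (b) and the orthogonality of $B_j$ and $B_{j+1}$. Any other two have disjoint interiors, because $h>\sqrt2$. The end $t\leq0$ is orthogonal to the sides and to $B_0$, and its interior misses all the other walls. The other end is similar. Thus $Q_k$ is a Coxeter polyhedron, and Theorem \ref{tStruct} applies with $S$ the pair of ends. Let $\P_k=\Gamma_k(S)$ be the resulting packing and $W_k$ its supergroup. The ends are represented by the vectors $((0,-h),0,0)$ and $((0,h),0,kh^2)$, which lie in $L\otimes\Q$ and have norm $h^2$. By Lemma \ref{lInt}, $\P_k$ is integral.

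For $B_1$ and the end $t\leq0$, we have $\kappa=2h^2=8-2|\omega|^2$. By (\ref{eOmega}) and Lemma \ref{lKappa}(b), $W_k$ is not arithmetic, so its commensurator $C_k$ is discrete. We will show that $\covol(C_k)\to\infty$.

Let $H$ be generated by the reflections in the sides, $B_0$ and $B_1$. These walls span $V$. The sides that belong to one simplex factor of $\Delta$ form a connected graph, and each of $B_0$ and $B_1$ is joined to one of them, since its center is over a vertex of $\Delta$. The reflections in the sides generate a group that contains translations. So $H$ is large. We have $\tau^jH\tau^{-j}\subset W_k$ for $0\leq j<k$, so these $k$ powers of $\tau$ lie in $X_H(C_k)$.

We claim that they lie in different $C_k$-orbits. If not, then $\tau^m\in C_k$ for some $m$ with $0<m<k$, and the group $\Gamma'=\langle\Gamma_k,\tau^m\rangle$ is contained in both $C_k$ and $\O_L^+$. Let $Q_\infty$ be cut out by the sides and by all the balls $B_j$ and $\tau^j(\D)$, for $j\in\Z$. The reflections in these generate a discrete group $\Gamma_\infty\subset\Gamma'$. In any $\Gamma_\infty$-orbit, a point closest to a fixed interior point of $Q_\infty$ lies in $Q_\infty$, since otherwise one of the reflections would bring it closer. A power of $\tau^m$ then moves it to the part of $Q_\infty$ where $0\leq t\leq mh$, which is inside $Q_k$. Thus $\Gamma'$ has finite covolume, so has finite index in both $C_k$ and $\O_L^+$. This makes $W_k$ arithmetic, which is a contradiction.

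By Theorem \ref{tCount}, $\covol(C_k)\geq k/c_H$. Hence each commensurability class contains only finitely many of the $\P_k$.
\end{proof}

\subsection{Covering the prism}
For a vertex $p$ of $\Delta$, set
\begin{equation}\label{eBis}
a_p=|p|^2,\quad b_p=|p-\omega|^2,\quad t_p=\frac{h^2+b_p-a_p}{2h},\quad r_p=a_p+t_p^2-2.
\end{equation}
The point $(p,t_p)$ is equidistant from the centers of $B_0$ and $B_1$. If $r_p>0$, let $D_p$ be the ball with this center and radius $\sqrt{r_p}$. It is orthogonal to $B_0$ and $B_1$.

\begin{lemma}\label{lCover}
Suppose $a_p,b_p\leq2$ for every vertex $p$ of $\Delta$. Then $\Delta\times[0,h]$ is covered by $B_0$, $B_1$, and the balls $D_p$ with $r_p>0$. Furthermore, $r_p\leq0$ whenever
\begin{equation}\label{eEdge}
\sqrt{2-a_p}+\sqrt{2-b_p}\geq h.
\end{equation}
\end{lemma}

\begin{proof}
Since $|a_p-b_p|\leq2<h^2$, we have $0<t_p<h$. The bisector of the two centers therefore cuts the prism into two convex polytopes. The lower one, $K$, has vertices $(p,0)$, which lie in $B_0$, and $(p,t_p)$. Suppose $y\in K$ and $|y|^2>2$. As $y$ is a convex combination of vertices, some vertex $v$ has $v\cdot y\geq|y|^2$. Then
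\[
|y-v|^2\leq|v|^2-|y|^2<|v|^2-2.
\]
So $v=(p,t_p)$ for some $p$ with $r_p>0$, and $y\in D_p$. The upper polytope is treated the same way. Finally, (\ref{eEdge}) says that $B_0$ and $B_1$ cover the edge $\{p\}\times[0,h]$, in which case $(p,t_p)$ lies in both.
\end{proof}

Note that (\ref{eEdge}) holds in each of the following cases:
\[
\text{(i)}\quad a_p+b_p\leq|\omega|^2;\qquad\qquad
\text{(ii)}\quad a_p,\,b_p\leq1+|\omega|^2/4.
\]
In the first case, the squares of the two terms add to at least $h^2$. In the second, each term is at least $h/2$.

\begin{proof}[Proof of Theorem \ref{tLow}]
Let $\Lambda$ be the root lattice of rank $n-1$ in the following table, with roots of norm $2$. Let $\Delta$ be its fundamental alcove, and let $\omega$ be the listed minuscule weight, in the notation of \cite{Bou68}.
\[
\begin{array}{c|cccccc}
n&3&4&5&6&7&8\\ \hline
\Lambda&A_2&D_3&A_4&D_5&E_6&D_7\\
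\omega&\varpi_1&\varpi_3&\varpi_1&\varpi_5&\varpi_1&\varpi_7\\
|\omega|^2&2/3&3/4&4/5&5/4&4/3&7/4
\end{array}
\]
In every case, (\ref{eOmega}) holds. Because $\omega$ is minuscule, there is an element $w$ of the Weyl group such that $\theta(x)=w(x)+\omega$ preserves $\Delta$ \cite[Ch.~VI, \S2.3]{Bou68}. Let
\[
M=\Lambda+\Z(\omega,h).
\]
This lattice is even, since $\omega$ is a weight and $(\omega,h)$ has norm $4$. It is preserved by the reflections in the roots of $\Lambda$ and by its own translations, so by the affine Weyl group and by $\tau$. It also contains a multiple of $(0,h)$.

By Lemmas \ref{lStrip} and \ref{lCover}, with $\D$ empty, it remains to check that $a_p,b_p\leq 2$ and that (\ref{eEdge}) holds at every vertex.

For $A_2$, the squared distance between two vertices of $\Delta$ is $2/3$. For $A_4$, it is $4/5$ or $6/5$. So (ii) applies to both.

For $E_6$, the vertices are
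\begin{gather*}
p_0=0,\qquad p_1=\varpi_1=\omega,\qquad p_2=\varpi_6,\\
m_0=\varpi_2/2,\qquad m_1=\varpi_3/2,\qquad m_2=\varpi_5/2,\qquad z=\varpi_4/3.
\end{gather*}
The symmetries of $\Delta$ permute the subscripts $0,1,2$, so the norms of these vertices give us, for $i\neq j$,
\begin{equation}\label{eE6}
|p_i-p_j|^2=\tfrac43,\quad|p_i-m_i|^2=\tfrac12,\quad|p_i-m_j|^2=\tfrac56,\quad|p_i-z|^2=\tfrac23.
\end{equation}
Again (ii) applies.

For $D_r$ with $r=3,5$ or $7$, we have $\omega=(\frac12,\dots,\frac12)$. The vertices $0$, $\omega$ and $(\frac12,\dots,\frac12,0,\dots,0)$ all have $a_p+b_p=r/4$, so (i) applies to them. The other two vertices are $(1,0,\dots,0)$ and $(\frac12,\dots,\frac12,-\frac12)$, and for these $\{a_p,b_p\}=\{1,r/4\}$. Inequality (\ref{eEdge}) then reads $1+\sqrt{2-r/4}\geq\sqrt{4-r/4}$, which is equivalent to $r\leq7$.
\end{proof}

\begin{remark}
For $n=3$, the centers of $B_0,B_1,B_2,\dots$ lie over the three vertices of a triangle in turn, like the layers $ABCABC\cdots$ of the cubic close packing. Reflection in an end reverses this order, as a twin plane does in a crystal. The mirrors of the packing are all on one side of that plane, which is why the packing is integral. The supergroup has mirrors on both sides, which is why it is not arithmetic.
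\end{remark}

\section{Packings in $\R^9$}\label{sNine}

\begin{theorem}\label{tNine}
There are infinitely many commensurability classes of integral crystallographic packings of $\R^9$.
\end{theorem}

\begin{proof}
Let $\Delta_6$ be the alcove of $E_6$, with its vertices labeled as above. In the plane of the $A_2$ lattice, let $q'$ be half of a root, and let $q$ be a nearest deep hole, so
\[
|q'|^2=\tfrac12,\qquad|q|^2=\tfrac23,\qquad|q-q'|^2=\tfrac16.
\]
The triangle $\Delta_2$ with vertices $0$, $q'$ and $q$ is the Coxeter triangle of type $\tilde G_2$. It has its right angle at $q'$, and the reflections in its edges preserve $A_2$. We take $\Delta=\Delta_6\times\Delta_2$, and let $\theta$ act as before on the first factor and trivially on the second. Then $\omega=(p_1,0)$ and $h^2=8/3$, so (\ref{eOmega}) holds. Let
\[
M=(E_6\oplus A_2)+\Z(p_1,0,h)+\Z(0,0,3h/2).
\]
The last two generators have norms $4$ and $6$ and product $4$, so $M$ is even. It is preserved by $\tau$ and by the reflections in the sides. For the sides that come from $\Delta_2$, this is because $A_2$ is an orthogonal summand of $M$.

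Let $p=(x,y)$ be a vertex of $\Delta$ and set $s=|y|^2$, which is $0$, $\frac12$ or $\frac23$. By (\ref{eE6}), $a_p$ and $b_p$ are at most $\frac43+\frac23=2$, so Lemma \ref{lCover} applies. From (\ref{eBis}) we get
\[
\begin{array}{c|ccccccc}
x&p_0&p_1&p_2&m_0&m_1&m_2&z\\ \hline
t_p/h&\frac34&\frac14&\frac12&\frac9{16}&\frac7{16}&\frac12&\frac12\\[3pt]
r_p&s-\frac12&s-\frac12&s&s-\frac{21}{32}&s-\frac{21}{32}&s-\frac12&s-\frac23
\end{array}
\]
There are seven vertices with $r_p>0$. We let $\D$ consist of the following five of the balls $D_p$, where $c$ is the center and $\rho$ is the radius.
\[
\begin{array}{c|cccc}
&c&\rho&\rho^2&d\\ \hline
Z&(p_2,q,h/2)&h/2&2/3&1\\
Y_0&(p_0,q,3h/4)&h/4&1/6&1\\
Y_1&(p_1,q,h/4)&h/4&1/6&1\\
X_0&(m_0,q,9h/16)&h/16&1/96&4\\
X_1&(m_1,q,7h/16)&h/16&1/96&4
\end{array}
\]
We check the three conditions of Lemma \ref{lStrip}.

For (a), the table shows that each ball lies in the strip $0\leq t\leq h$, so we need only show that it is a root. Being orthogonal to $B_0$, it has vector $u=(c,1,1)$. The product of $c$ with $(p_1,0,h)$ is $2$, because $c$ is on the bisector. Its product with $(0,0,3h/2)$ is $4t_p/h$. Its products with $E_6\oplus A_2$ lie in $\Z$ for the first three balls and in $\frac12\Z$ for the last two. Hence $u\cdot L\subset\frac1d\Z$, with $d$ as in the table, and $R_u$ preserves $L$ provided that $\frac{2}{d\rho^2}u\in L$. The multiplier $2/(d\rho^2)$ is $3$ for $Z$, is $12$ for $Y_i$, and is $48$ for $X_i$. The corresponding multiples of $c$ are
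\begin{gather*}
(3p_2,3q,3h/2),\qquad(0,12q,9h),\qquad(12p_1,12q,3h),\\
(48m_0,48q,27h),\qquad(48m_1,48q,21h).
\end{gather*}
These all lie in $M$, since three times a weight of $E_6$ or $A_2$ is in the root lattice.

For (b), by (\ref{eProd}) we need the squared distance between two centers to be at least $\rho^2+\rho'^2$. It is enough to use the $E_6$ coordinates. For $Z$ and $Y_i$, we have $\frac43>\frac23+\frac16$. For $Z$ and $X_i$, we have $\frac56>\frac23+\frac1{96}$. For all other pairs, $\rho^2+\rho'^2\leq\frac13$, while the squared distance is either one of those in (\ref{eE6}) or is $|m_0-m_1|^2=\frac13$.

For (c), we must show that the two omitted balls are not needed. They have centers $(p_2,q',h/2)$ and $(m_2,q,h/2)$, and squared radii $\frac12$ and $\frac16$. The point $q'$ is the foot of the perpendicular from $q$ to the opposite edge of $\Delta_2$. Similarly, $m_2$ is the foot of the perpendicular from $p_2$ to the opposite face of $\Delta_6$. (This is clear for $m_0$ and $p_0$, as $m_0$ is half of the highest root.) So the center $c'$ of each omitted ball is the orthogonal projection of the center $c$ of $Z$ onto the plane of a side. In both cases its radius $\rho'$ satisfies $\rho'^2+|c-c'|^2=\frac23$. A point $y$ of the prism has $(y-c')\cdot(c-c')\geq0$, so if it lies in the omitted ball, then
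\[
|y-c|^2\leq|y-c'|^2+|c-c'|^2\leq\tfrac23.
\]
That is, $y\in Z$. Thus (c) holds, and the theorem follows from Lemma \ref{lStrip}.
\end{proof}

\begin{remark}
None of the packings in this paper is superintegral, since their supergroups are not arithmetic. We do not know whether there are infinitely many commensurability classes of integral crystallographic packings in any dimension $n\geq10$.
\end{remark}

\begin{thebibliography}{ADFKW26}
\bibitem[Ada85]{Ada85} C.~C. Adams, {\it Thrice-punctured spheres in hyperbolic 3-manifolds}, Trans. Amer. Math. Soc. {\bf 287} (1985), 645--656.
\bibitem[Ago06]{Ago06} I.~Agol, {\it Systoles of hyperbolic 4-manifolds}, arXiv:math/0612290.
\bibitem[ADFKW26]{ADFKW26} D.~Allcock, P.~Devlin, A.~Felikson, A.~Kontorovich, and I.~Whitehead, {\it Arithmetic polyhedra}, arXiv:2609.05349.
\bibitem[Bar20]{Bar20} A.~Baragar, {\it Enriques surfaces and an Apollonian packing in eight dimensions}, arXiv:2003.09112.
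\bibitem[BT11]{BT11} M.~Belolipetsky and S.~Thomson, {\it Systoles of hyperbolic manifolds}, Algebr. Geom. Topol. {\bf 11} (2011), 1455--1469.
\bibitem[BDR24]{BDR24} N.~Bogachev, S.~Douba, and J.~Raimbault, {\it Infinitely many commensurability classes of compact Coxeter polyhedra in $\HH^4$ and $\HH^5$}, Adv. Math. (2024).
\bibitem[BKK24]{BKK24} N.~Bogachev, A.~Kolpakov, and A.~Kontorovich, {\it Kleinian sphere packings, reflection groups, and arithmeticity}, Math. Comp. {\bf 93} (2024).
\bibitem[Bou68]{Bou68} N.~Bourbaki, {\it Groupes et alg\`ebres de Lie, Chapitres IV--VI}, Hermann, Paris, 1968.
\bibitem[DK22]{DK22} E.~Dotti and A.~Kolpakov, {\it Infinitely many quasi-arithmetic maximal reflection groups}, Proc. Amer. Math. Soc. {\bf 150} (2022).
\bibitem[GMZZ26]{GMZZ26} L.~Guo, J.~Ma, Y.~Zang, and F.~Zheng, {\it Several families of incommensurable noncompact hyperbolic Coxeter polytopes}, arXiv:2607.14715.
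\bibitem[Her94]{Her94} S.~Hersonsky, {\it A generalization of the Shimizu--Leutbecher and J{\o}rgensen inequalities to M\"obius transformations in $\R^N$}, Proc. Amer. Math. Soc. {\bf 121} (1994), 209--215.
\bibitem[KN19]{KN19} A.~Kontorovich and K.~Nakamura, {\it Geometry and arithmetic of crystallographic sphere packings}, Proc. Natl. Acad. Sci. USA {\bf 116} (2019), 436--441.
\bibitem[Mar91]{Mar91} G.~A. Margulis, {\it Discrete subgroups of semisimple Lie groups}, Springer, Berlin, 1991.
\bibitem[Max82]{Max82} G.~Maxwell, {\it Sphere packings and hyperbolic reflection groups}, J. Algebra {\bf 79} (1982), 78--97.
\bibitem[Rai13]{Rai13} J.~Raimbault, {\it A note on maximal lattice growth in $SO(1,n)$}, Int. Math. Res. Not. (2013), 3722--3731.
\bibitem[Tut63]{Tut63} W.~T. Tutte, {\it A census of planar maps}, Canad. J. Math. {\bf 15} (1963), 249--271.
\bibitem[Vin85]{Vin85} \`E.~B. Vinberg, {\it Hyperbolic reflection groups}, Russian Math. Surveys {\bf 40} (1985), 31--75.
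\bibitem[Vin15]{Vin15} \`E.~B. Vinberg, {\it Non-arithmetic hyperbolic reflection groups in higher dimensions}, Mosc. Math. J. {\bf 15} (2015), 593--602.
\end{thebibliography}

\end{document}
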